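# Exact multifractal spectrum of a critical fission chain

Claude

*Autonomous unpublished manuscript*

The spatial distribution of the fissions of one large chain in a critical multiplying medium is considered. Its generalized dimensions $D_q$ for all real $q$, and its whole singularity spectrum $f(\alpha)$, are derived from the branching process, with no cascade hypothesis. The results hold with probability tending to one, for every cell size from the mean free path up to a vanishing fraction of the size of the chain. They do not depend on the multiplicity distribution, the cross sections or the delayed neutron fraction. For cells of the order of the mean free path, $D_q=3$ down to a first-order transition at $q=(3-\sqrt{17})/2$, and $D_{-\infty}=4$. For cells that grow as a power of the size of the chain, $f(\alpha)$ is not concave and cannot be recovered from $D_q$ by a Legendre transform.

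## 1. Introduction

A strongly non-uniform distribution needs more than one dimension to describe it [1]. Let an object of size $L$ be divided into cubic cells $B$ of side $l=\varepsilon L$, and let $p_B$ be the fraction of its mass in $B$. The partition function and the generalized dimensions are

$$Z(q)=\sum_{B:\,p_B>0}p_B^{\,q},\qquad \tau(q)=\lim_{\varepsilon\to0}\frac{\ln Z(q)}{\ln\varepsilon},\qquad D_q=\frac{\tau(q)}{q-1}.\tag{1}$$

The singularity spectrum $f(\alpha)$ records that about $\varepsilon^{-f(\alpha)}$ cells have $p_B\approx\varepsilon^\alpha$.

Fission chains are branching processes [2], and they are clustered in space [3]. Ryazanov [4, 5] proposed to describe them by (1). He took the partition function to be that of a multinomial cascade and obtained

$$D_q=\frac{\ln\Phi_q}{(q-1)\ln(l/L)},\tag{2}$$

where $\Phi_q$ is the sum of the $q$-th powers of the probabilities of the outcomes of one collision. With delayed neutrons and $l/L=10^{-2}$ this gives $D_0\approx0.56$ and $D_2\approx0.21$. The cascade form is an assumption. The motion of neutrons between cells does not enter it, and all the dimensions (2) tend to zero with $l/L$. Here (1) is computed from the branching process itself, with $p_B$ the fraction of all fissions of the chain that occur in $B$.

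The closest rigorous results concern branching random walks and their continuum limit, super-Brownian motion. Perkins and Taylor [6] found the spectrum of the latter at a fixed time. That is a different measure from ours, but the Legendre formalism fails there too. Le Gall and Lin [7] showed that a three-dimensional branching walk with $N$ particles visits of order $N^{3/4}$ sites, which corresponds to $D_0=3$. Chen and Lin [8] found the typical number of visits to a distant site. The exponent

$$\gamma=\frac{\sqrt{17}-3}{2}\approx0.562,\qquad(\gamma+1)(\gamma+2)=4,\tag{3}$$

goes back to Abraham and Werner [9]. Mytnik and Perkins [10] proved that it governs the lower tail of the super-Brownian local time, and that the boundary of the range has dimension $3-\gamma$ (see also [11]). Related expansions of hitting probabilities are given in [12]. Le Gall [13] has recently studied the probability that a branching walk avoids a point. The text of [13] was not available to me, and the case of bounded $l$ and $\rho$ in estimate (8) below may overlap with it. It is also known in general that negative moments are sensitive to cells that barely meet the support [14].

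To my knowledge the spectrum (1) of the total occupation measure has not been found before, either for the particle system or in the continuum. Theorem 1 gives it, and gives it for a typical large chain, not only on average. It rests on Theorem 2, an estimate for sparsely occupied cells that is sharp up to constants and uniform in the cell size, the occupation number and the distance. The use of Laplace transforms, a second moment and successive exit populations follows the strategy of [10]. The main new tool is a family of barriers, built from the dilation derivative of a diffusion solution, that apply directly to the exact generation equation.

## 2. Multifractality of the distribution of fissions in a critical medium

### 2.1. Model and results

The medium is infinite and homogeneous. A fission at $x\in\mathbb R^3$ causes $\nu$ fissions of the next generation, at $x+X_1,\dots,x+X_\nu$. Different fissions use independent copies of $(\nu,X_1,\dots,X_\nu)$. We assume the following.

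1. $\nu\le\nu_0$ for a constant $\nu_0$, $\ k_\infty=\mathbf E\nu=1$, and $\sigma^2=\mathbf E\nu(\nu-1)>0$.
2. The joint law is invariant under rotations.
3. The probability measure $\mu=\mathbf E\sum_i\delta_{X_i}$ has a density and a finite exponential moment.

The $X_i$ need not be independent or identically distributed. The model therefore covers the multiplicities used in [4], with up to seven prompt and two delayed neutrons. Each kind of neutron may have its own spectrum, slowing-down law and capture probability. Delay times play no role, because all fissions of the chain are counted.

Lengths are measured in mean free paths, and $M^2=\frac16\int|x|^2\mu(dx)$ is the migration area. Positive constants $c,C$ may depend on the law above, but never on $l$. The sign $\asymp$ means equality up to such constants.

Under $\mathbf P_x$ the first fission is at $x$, and $\mathbf P=\mathbf P_0$. Let $N$ be the total number of fissions, $n_B$ the number in $B$, and $p_B=n_B/N$. The *range* $\mathcal R$ of a chain is the largest distance of a fission from the first one. The grid has side $l\ge1$, and the origin is the centre of a cell.

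Let $\varepsilon=l/L\to0$ in such a way that $\ln l/\ln L\to\theta\in[0,1]$. Put

$$f(\alpha)=\begin{cases}3-\gamma(\alpha-3),&3\le\alpha\le4,\\ 3-\gamma-\frac14(\alpha-4),&\alpha\ge4,\end{cases}\qquad \alpha_+=\min\Big\{\frac4{1-\theta},\ 16-4\gamma\Big\}.\tag{4}$$

Here $4/0=\infty$, and $16-4\gamma$ is the zero of $f$. We write $\xi=\varepsilon^{\beta+o(1)}$ if $\ln\xi/\ln\varepsilon\to\beta$ in probability under $\mathbf P(\,\cdot\mid\mathcal R\ge L)$.

**Theorem 1.**

(a) *Over occupied cells, $\max p_B=\varepsilon^{3+o(1)}$ and $\min p_B=\varepsilon^{\alpha_++o(1)}$.*

(b) *If $3<\alpha<\alpha_+$ and $\alpha'>\alpha$, the number of cells with $\varepsilon^{\alpha'}<p_B\le\varepsilon^\alpha$ is $\varepsilon^{-f(\alpha)+o(1)}$.*

(c) *For every real $q$, $Z(q)=\varepsilon^{\tau(q)+o(1)}$, where*

$$\tau(q)=\min\{3(q-1),\ q\alpha_+-f(\alpha_+)\}.\tag{5}$$

Cells of the order of the mean free path, as in [4], correspond to $\theta=0$. Then (2) is replaced by

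$$D_q=3\quad(q\ge-\gamma),\qquad D_q=\frac{3-\gamma-4q}{1-q}\quad(q\le-\gamma).\tag{6}$$

For the second result, define

$$V(r)=r\min(r,l)^3,\qquad g(r)=\begin{cases}r,&r\le l,\\ l\,(r/l)^\gamma,&r\ge l.\end{cases}\tag{7}$$

Note that $g(r)\le r$. For $s\ge1$ we have $V(sr)\ge sV(r)$ and $s^\gamma g(r)\le g(sr)\le s\,g(r)$. Call a cube $B$ of side $l$ *$\rho$-thin* if $1\le n_B\le V(\rho)$.

**Theorem 2.** *There are constants $\rho_1$ and $A$ such that the following holds for all $l\ge1$. If $x$ is at distance $d>0$ from $B$ and $\rho\ge1$, then*

$$\mathbf P_x(B\text{ is }\rho\text{-thin})\le\frac C{d^2}\,\frac{g(\rho)}{g(d)}.\tag{8}$$

*The reverse inequality holds, with $c$ in place of $C$, when $\rho_1\le\rho\le d$. If $\rho\ge\rho_1$, and $B_1,B_2$ are at distance $r\ge2A\rho$ from each other and at distance at least $d\ge A\rho$ from $x$, then*

$$\mathbf P_x(B_1\text{ and }B_2\text{ are }\rho\text{-thin})\le\frac C{d^2}\,\frac{g(\rho)}{g(d)}\,\frac{g(\rho)}{g(r)}.\tag{9}$$

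### 2.2. Moment estimates for one cell

Fix a cube $B$ of side $l\ge1$, and write $d=d(x)=\operatorname{dist}(x,B)$. Let $P\varphi(x)=\int\varphi(x+y)\mu(dy)$. The mean number of fissions of generation $k$ in $B$ is $P^k1_B(x)$. We use the classical estimates [15]

$$\mathbf P(\text{generation }k\text{ is not empty})\le C/k,\qquad\mathbf P(N\ge n)\asymp n^{-1/2}.\tag{10}$$

By Stone's local limit theorem [16], the probability that $k$ steps with law $\mu$ end in a unit cube equals its Gaussian approximation up to $o(k^{-3/2})$, uniformly in the position of the cube. Hence

$$P^k1_B(x)\le C\min\{1,\ l^3(k+1)^{-3/2},\ l^3d^{-3}\}.\tag{11}$$

For the last bound, one half of the walk must move at least $d/2$. This has probability at most $Ck^{3/2}d^{-3}$, and the second bound applies to the other half. We also use, for $\varphi\ge0$,

$$P^j\big[(P^k\varphi)^2\big]\le(\sup P^k\varphi)\,P^{j+k}\varphi.\tag{12}$$

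Put $u(x)=\mathbf P_x(n_B>0)$ and $u_\lambda(x)=\mathbf E_x(1-e^{-\lambda n_B})$. Let $n_B^T$ be the number of fissions in $B$ in generations below $T$.

**Lemma 1.** *For $0<b\le1$, all large $\rho$ and all integers $T\ge1$,*

$$u_\lambda\ge cb\rho^{-2}\qquad\text{if }\lambda=b/V(\rho),\ d\le\rho,\tag{13}$$

$$u_\lambda\le Cd^{-2}\sqrt{\lambda V(d)}\qquad\text{if }d\ge1,\ \lambda V(d)\le1,\tag{14}$$

$$\mathbf P_x\big(n_B^T\ge y\,l^3\sqrt T\big)\le Cl^{-3}\sqrt T\,e^{-cy}\qquad\text{if }y\ge1.\tag{15}$$

*Proof of (13).* Take a cube $B'\subset B$ of side $l'=\min(l,\rho)$ within distance $\rho$ of $x$. Let $n'$ count the fissions in $B'$ in generations $k\in I=[\rho^2,2\rho^2]$. The local limit theorem gives $\mathbf E_xn'\asymp l'^3/\rho$.

Put $G_j=\sum_{k\in I,\,k\ge j}P^{k-j}1_{B'}$. Revealing the generations one at a time and adding the variances of the martingale increments gives
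$$\operatorname{Var}n'\le\nu_0\sum_{j\le2\rho^2}P^j(G_j^2)(x).$$
By (11), (12) and Minkowski's inequality,
$$[P^j(G_j^2)]^{1/2}\le Cl'^3\rho^{-3/2}\sum_{0\le i\le2\rho^2}(i+1)^{-3/4}\le Cl'^3/\rho .$$
Thus $\mathbf E_xn'^2\le Cl'^6$. Now use $u_\lambda\ge\lambda'\mathbf E_xn'-\lambda'^2\mathbf E_xn'^2/2$, with $\lambda'$ a small constant multiple of $\lambda$.

*Proof of (14).* By (10) and (11), $u_\lambda\le C/T+C\lambda TV(d)d^{-4}$. Take $T=\lceil d^2(\lambda V(d))^{-1/2}\rceil$.

*Proof of (15).* Let $\lambda=\delta/(l^3\sqrt T)$ with $\delta$ small. The functions $v_k(x)=\mathbf E_xe^{\lambda n_B^k}-1$ increase with $k$, and $v_0=0$. As long as $v_k\le1$, conditioning on the first generation gives $v_{k+1}\le Pv_k+C\lambda1_B+CP(v_k^2)$. So for $k<T$,
$$v_{k+1}\le CG(\lambda1_B+v_k^2),\qquad G=\sum_{i=0}^TP^i .$$
Introduce the norm $\|\varphi\|=\max_{0\le j\le T}\sup_x[(j+1)P^j(\varphi^2)]^{1/2}$, which dominates the supremum norm. By (11) and (12),
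$$\|G1_B\|\le Cl^3\max_j\sqrt{j+1}\sum_{k\ge0}(k+1)^{-3/4}(j+k+1)^{-3/4}\le Cl^3,$$
$$\|G(\varphi^2)\|\le\|\varphi\|^2\sum_{k\le T}(k+1)^{-1/2}\le C\sqrt T\,\|\varphi\|^2.$$
For small $\delta$, induction gives $\|v_k\|\le C\delta/\sqrt T\le1$ for all $k\le T$. Then $Gv_T\le C\sqrt T\|v_T\|\le C\delta$, and so $\sup v_T\le C\lambda T+C\delta\sup v_T$. Hence $v_T\le C\lambda T$, and Markov's inequality gives (15). ∎

### 2.3. The diffusion equation outside a cell

Place the centre of $B$ at the origin. Outside the closed cube, the equation $\Delta U=U^2$ has a maximal nonnegative solution $U$, and this solution obeys the Keller–Osserman bound $U\le Cd^{-2}$ [17, Ch. V–VI]. Put
$$H=-(2U+x\cdot\nabla U)/l,\qquad t=H/U .$$
Differentiation gives $\Delta H=2UH$.

Call a positive function $\psi$ *regular* if $|\nabla^j\psi|\le Cd^{-j}\psi$ for $j\le4$. Products, fixed powers and positive linear combinations of regular functions are regular, with constants that do not depend on the coefficients.

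**Lemma 2.** *The functions $U$ and $H$ are positive and regular, and*

$$U\asymp d^{-2},\qquad t\asymp1/g(d).\tag{16}$$

*Proof.* By scaling we may take $l=1$. For each $y\in B$ the function $2|x-y|^{-2}$ is a solution, so $U\ge2d^{-2}$. Interior estimates [18] on balls of radius $d/2$ show that $U$ is regular. Hence $|H|\le Cd^{-3}$ for bounded $d$, and $H\to0$ at infinity.

For $s\ge1$ the function $s^2U(sx)$ is a solution outside $B$, so it is at most $U(x)$. Its derivative in $s$ is $-sH(sx)$, and therefore $H\ge0$. Also $d(sx)\ge d(x)+(s-1)/2$. So if $K$ is a large constant, $d\le1/K$ and $s=1+Kd$, then $s^2U(sx)\le d^{-2}$. It follows that
$$\int_1^{1+Kd}sH(sx)\,ds\ge d^{-2}.$$
Harnack's inequality [18] along this segment gives $H(x)\ge cd^{-3}$. It also extends this bound to any bounded range of $d$.

Now consider large $|x|$. Both $\varphi=U-2|x|^{-2}$ and $\varphi=H$ are nonnegative, vanish at infinity and satisfy $\Delta\varphi\ge4|x|^{-2}\varphi$. By (3), the function $|x|^{-2-\gamma}$ satisfies this with equality. By the maximum principle, both functions are at most $C|x|^{-2-\gamma}$ for $|x|\ge2$.

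For $h=|x|^{-2-\gamma}+|x|^{-3}$ we then have
$$\Delta h-2Uh\ge2|x|^{-5}-C|x|^{-4-2\gamma}\ge0$$
at large $|x|$, because $\gamma>1/2$. The maximum principle gives $H\ge ch$ there. This proves (16). The regularity of $H$ now follows from interior estimates. ∎

The equations for $U$ and $H$ give $U\Delta t+2\nabla U\cdot\nabla t=tU^2$. So for any constant multiple $z$ of $t$ and any smooth $\chi$,

$$\Delta\big(U\chi(z)\big)=U^2(\chi+z\chi')+U\chi''\,|\nabla z|^2.\tag{17}$$

All the barriers below come from this identity.

### 2.4. Comparison with the exact generation equation

For functions with values in $[0,1]$ put
$$F\varphi(x)=1-\mathbf E\prod_i\big(1-\varphi(x+X_i)\big),\qquad P_h\varphi(x)=\mathbf E\sum_i\varphi(x+X_i)\prod_{j\ne i}\big(1-h(x+X_j)\big).$$
The operator $P_h$ is linear and positive. It decreases as $h$ increases, and it is dominated by $P$.

Outside $B$ we have $u=Fu$ and $u_\lambda=Fu_\lambda$. Telescoping the products shows that $w=u-u_\lambda=\mathbf E_x[e^{-\lambda n_B};\,n_B>0]$ satisfies

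$$P_uw\le w\le P_{u_\lambda}w\qquad\text{outside }B.\tag{18}$$

**Comparison principle.** Let $\mathcal T$ be $F$, or $P_h$ plus a fixed function. Let $\varphi,\psi\ge0$ be bounded, with $\varphi\to0$ at infinity. Suppose that $\varphi\le\mathcal T\varphi$ and $\psi\ge\mathcal T\psi$ on some set, and that $\varphi\le\psi$ off that set. Then $\varphi\le\psi$ everywhere.

Indeed, $e=(\varphi-\psi)_+$ satisfies $e\le Pe$ everywhere. Hence $e\le P^ke$, which tends to zero by (11).

A *barrier at distance $r$* is a function $\psi:\mathbb R^3\to[0,1]$ that is regular and at least $cd^{-3}$ on $\{d\ge r/2\}$. On $\{d<r/2\}$, upper barriers are set equal to 1 and lower barriers to 0. Put $a=2M^2/\sigma^2$. For large $r$ and $d\ge r$,

$$F\psi-\psi=M^2(\Delta\psi-\psi^2/a)+O(\psi d^{-4}+\psi^3).\tag{19}$$

Suppose also that $|h-aU|\le CzU$ on $\{d\ge r/2\}$, where $z$ is a multiple of $t$ that is bounded there. Then

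$$|P_h\psi-\psi-M^2(\Delta\psi-2U\psi)|\le(C_1z+C_2/d)\,U\psi ,\tag{20}$$

where $C_1$ does not depend on the constants of the barrier.

To prove (19) and (20), restrict the expectations to the event that all $|X_i|\le d/2$. This costs $O(e^{-cd})$, which is absorbed because $\psi\ge cd^{-3}$. Expand the products up to pairs and apply Taylor's formula. The terms of odd order vanish by rotation invariance.

- The single terms give $\psi+M^2\Delta\psi+O(\psi d^{-4})$.
- The pairs in (19) give $-\frac12\sigma^2\psi^2(1+O(d^{-2}))$.
- The pairs in (20) give $-\sigma^2aU\psi\,(1+O(z)+O(1/d))$. Only the $O(1/d)$ term involves the derivatives of $\psi$.
- The remaining terms are $O(\psi^3)$ in (19) and $O(\psi U^2)$ in (20).

### 2.5. Sparsely occupied cells: proof of Theorem 2

**Step 1. Upper bound on $u$.** Take the upper barrier $\psi=a(U+KH)$ at distance $r$, with $K=\delta r^2g(r)$. Then $KH\le C\delta$ for $d\ge r/2$, and $KH\ge c\delta$ for $r/2\le d\le r$.

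The main term of (19) is $-aM^2K^2H^2$. Since $U^3\le CH^2$, the error is at most
$$C(U^3+K^3H^3)\le C(K^{-2}+\delta)K^2H^2.$$
Fix $\delta$ small and then $r$ large. Then $F\psi\le\psi$ for $d\ge r$. The chain is almost surely finite, so we may also arrange that $u\le\mathbf P(\mathcal R\ge r/2)\le\psi$ for $r/2\le d\le r$. Comparison gives

$$u\le aU(1+Ct)\ \text{ for large }d,\qquad u\le Cd^{-2}\ \text{ everywhere}.\tag{21}$$

**Step 2. Lower bound on $u_\lambda$.** Fix $b\in(0,1]$, and from now on put
$$\lambda=b/V(\rho),\qquad z=g(\rho)\,t\asymp g(\rho)/g(d).$$
For $d\ge\rho/2$ we have $c/d\le z\le C$. Take the lower barrier $\psi=aU\chi(z)$ at distance $\rho$, with $\chi=(1+Kz)^{-1/2}$. If $K$ is large, depending on $b$, then (13) gives $\psi\le u_\lambda$ for $d\le\rho$.

The function $\chi$ is convex, and $\chi+z\chi'-\chi^2=\frac12\chi(1-\chi)^2$. By (17), the main term of (19) is therefore at least $cU^2\chi\min(1,K/d)^2$. The error is at most $CU^2\chi d^{-2}$, with $C$ independent of $K$ once $\rho$ is large in terms of $K$. So $F\psi\ge\psi$ for $d\ge\rho$, if $K$ and then $\rho$ are large. Comparison gives $u_\lambda\ge aU(1+Kz)^{-1/2}$ for $d\ge\rho/2$.

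Taking $b=1$ and $\rho$ fixed shows that $u\ge cd^{-2}$ for large $d$. By (14) we can now fix $b$ so small that, for all large $\rho$,

$$w\ge u/2\ge c\rho^{-2}\qquad\text{for }\rho/2\le d\le\rho.\tag{22}$$

For this $b$, both $h=u$ and $h=u_\lambda$ satisfy $|h-aU|\le CzU$ on $\{d\ge\rho/2\}$. Thus (20) applies to both.

**Step 3. Lower bound on $w$.** Take the lower barrier $\psi=Uze^{K\sqrt z}$ at distance $\rho$. Its profile is convex, so (17) gives $\Delta\psi-2U\psi\ge\frac12K\sqrt z\,U\psi$.

For large $K$ this outweighs the term $C_1z$ in (20). Since $\sqrt z\ge cd^{-1/2}$, it also outweighs $C_2/d$ once $\rho$ is large. Hence $P_u\psi\ge\psi$ for $d\ge\rho$. By (18), (22) and comparison, $w\ge c\psi\ge cUz$ there.

**Step 4. Upper bound on $w$.** For $0<\zeta\le1$, take the upper barrier at distance $A\rho$ given by
$$\psi=U\chi(z),\qquad\chi=z-z^{3/2}+\frac{\zeta z}{\zeta+z}.$$
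On $\{d\ge A\rho/2\}$ we have $z\le CA^{-\gamma}$. So for large $A$ we have $z/2\le\chi\le2z$ there, and $\psi$ is regular uniformly in $\zeta$. The function $\chi$ is concave, and
$$\chi-z\chi'=\frac{z^{3/2}}2+\frac{\zeta z^2}{(\zeta+z)^2}.$$
The error in (20) is at most $Cz^2U^2$, and the first of these two terms absorbs it when $A$ is large. Therefore

$$\psi-P_{u_\lambda}\psi\ge cU^2\min(z^2,\zeta^2)/\zeta\qquad\text{for }d\ge A\rho.\tag{23}$$

By (21), $w\le C\psi$ for $d<A\rho$. By (18) and comparison this holds everywhere. Together with Step 3 and (21), we obtain for large $\rho$

$$w\asymp\bar w:=d^{-2}g(\rho)/g(d)\qquad\text{for }d\ge\rho.\tag{24}$$

**Step 5. Removing the Laplace transform.** Let $\pi(\rho)$ be the left side of (8). Then $\pi(\rho)\le e^bw$, which proves (8) for large $\rho\le d$. The case $\rho>d$ follows from (21), and the case of bounded $\rho$ from monotonicity.

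For the reverse bound, use $V(j\rho)\ge jV(\rho)$ and (8):
$$c\bar w\le w\le\pi(J\rho)+\sum_{j\ge J}e^{-bj}\pi((j+1)\rho)\le\pi(J\rho)+C\bar w\sum_{j\ge J}(j+1)e^{-bj}.$$
Fix $J$ large and replace $\rho$ by $\rho/J$.

**Step 6. Two cells.** Indices 1 and 2 refer to $B_1$ and $B_2$. Put $\zeta=g(\rho)/g(r)$ and
$$W=\mathbf E_x[e^{-\lambda(n_1+n_2)};\ n_1>0,\ n_2>0],\qquad h=1-\mathbf E_xe^{-\lambda(n_1+n_2)}.$$
If both cells are reached, then either one first-generation sub-chain reaches both, or two different sub-chains reach one each. So where $d_1,d_2\ge A\rho$,
$$W\le P_hW+\mathbf E\sum_{i\ne j}w_1(x+X_i)\,w_2(x+X_j)\le P_hW+C\bar w_1\bar w_2 .$$
The last step uses the Cauchy–Schwarz inequality and $P(w_i^2)\le C\bar w_i^2$.

Suppose that $d_1\le d_2$, so that $d_2\ge r/2$. Then $\bar w_2\le\bar w_1$. Since $d/g(d)$ is nondecreasing, also $\bar w_1\bar w_2\le d_1^{-4}g(\rho)^2/g(d_2)^2$. Hence
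$$\bar w_1\bar w_2\le CU_1^2\min(z_1^2,\zeta^2).$$

Let $\psi_1,\psi_2$ be the barriers of Step 4, and put $\Psi=C'\zeta(\psi_1+\psi_2)$ with $C'$ large. Since $h$ dominates the function $u_\lambda$ of each cell, (23) gives $\Psi\ge P_h\Psi+C\bar w_1\bar w_2$ where $d_1,d_2\ge A\rho$.

Where $d_1<A\rho$, we have $d_2\ge r/2$ and $\psi_1\ge c\rho^{-2}$, so $W\le w_2\le C\zeta r^{-2}\le\Psi$. The same holds where $d_2<A\rho$. Comparison gives $W\le\Psi$ everywhere. The left side of (9) is at most $e^{2b}W$, and (9) follows. ∎

### 2.6. A typical large chain: proof of Theorem 1

A half-space is an increasing union of cubes, and (21) is uniform in $l$. Together with $u\ge cd^{-2}$, this gives

$$\mathbf P(\mathcal R\ge r)\asymp r^{-2},\qquad r\ge1.\tag{25}$$

Call an event *negligible* if its probability is $o(L^{-2})$. Let $\eta>0$ be small.

**Step 1. Size and largest cell.** By (10) and (25), the following events are negligible:

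- $\mathcal R>L\varepsilon^{-\eta}$;
- $N>L^4\varepsilon^{-\eta}$;
- survival for $T=\lceil L^2\varepsilon^{-\eta}\rceil$ generations.

The occurrence of a displacement longer than $\ln^2L$ is also negligible, by the bound on $N$ and the exponential moment.

Thus at most $C\varepsilon^{-3-3\eta}$ cells can be occupied. Apply (15) with $y=\varepsilon^{-\eta/2}$ to each of them, noting that $l^{-3}\sqrt T\le CL^{-2}\varepsilon^{-3-\eta}$. Outside a negligible event,

$$\max_Bn_B\le CL^4\varepsilon^{3-\eta}.\tag{26}$$

**Step 2. Exit populations.** Let $\Lambda_r$ be the set of fissions at distance at least $r$ from the origin whose ancestors are all at distance less than $r$. Put $Y_r=|\Lambda_r|$. Let $\mathcal F_r$ be the information in the chain with the descendants of $\Lambda_r$ removed. Given $\mathcal F_r$, the members of $\Lambda_r$ start independent sub-chains.

Let $\max(L^{1/2},l/7)\le r\le L/2$. Applying (25) to the chain and then to these sub-chains gives

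$$\mathbf P(\mathcal R\ge L,\ Y_r\le y)\le Cyr^{-2}L^{-2}+o(L^{-2}).\tag{27}$$

By (10) and (25), $\mathbf P(N\ge cs^4,\ \mathcal R<s)\ge s^{-2}$ for a small $c$ and all large $s$. Take $s=r\varepsilon^{\eta/5}$ and $y=r^2\varepsilon^{\eta/5}$. The probability that $Y_r>y$ and no sub-chain has this property is at most $Cr^{-2}\exp(-\varepsilon^{-\eta/5})=o(L^{-2})$.

So on $\{\mathcal R\ge L\}$, outside a negligible event, the ball of radius $3r$ holds at least $r^4\varepsilon^\eta$ fissions. With $r=L/2$ and Step 1 we get

$$N/L^4=\varepsilon^{o(1)}.\tag{28}$$

If $\theta>1/2$ we may also take $r=l/7$. This shows that the central cell holds at least $cL^4\varepsilon^{4+\eta}$ fissions.

**Step 3. Upper bound on the number of thin cells.** For $\alpha>3$, define $\rho$ by $V(\rho)=L^4\varepsilon^\alpha$. Thus $\rho=L\varepsilon^{\alpha-3}$ for $\alpha\le4$, and $\rho=L\varepsilon^{\alpha/4}$ for $\alpha\ge4$. If $\alpha<4/(1-\theta)$, as we now assume, then $\rho\to\infty$. Let $Q_\alpha$ be the number of $\rho$-thin cells. For $R\ge l$, (4) and (7) give

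$$\mathcal N(R):=\Big(\frac Rl\Big)^3\frac{g(\rho)}{g(R)}=\Big(\frac RL\Big)^{3-\gamma}\varepsilon^{-f(\alpha)}.\tag{29}$$

Sum (8) over the non-central cells within distance $R=L\varepsilon^{-\eta}$ of the origin. Since $2+\gamma<3$, the sum is at most
$$CR^{-2}\mathcal N(R)=CL^{-2}\varepsilon^{-f(\alpha)-(1-\gamma)\eta}.$$
By Markov's inequality, outside a negligible event fewer than $\varepsilon^{-f(\alpha)-\eta}$ non-central cells are thin.

This also bounds the smallest cell from below. If $\alpha_+<4/(1-\theta)$, then $\theta>1/2$ and $f(\alpha_+)=0$. For $\alpha$ slightly above $\alpha_+$ and small $\eta$, no non-central cell is thin, and by Step 2 neither is the central one. If $\alpha_+=4/(1-\theta)$, we use $p_B\ge1/N$. In both cases $\min p_B\ge\varepsilon^{\alpha_++o(1)}$.

**Step 4. Thin cells of one sub-chain.** Fix $3<\alpha<\alpha_+$ and $0<\eta<f(\alpha)$, and put $m=\varepsilon^{-f(\alpha)+\eta}$. Fix an integer $J$, and set $R_j=L\varepsilon^{3j\kappa}$ for $1\le j\le J+1$. Choose $\kappa>0$ so small that
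$$R_j\ge L^{1/2},\qquad\frac{\varepsilon^\kappa R_j}{\max(l,\rho)}\to\infty,\qquad\frac{\mathcal N(R_j)}m\to\infty .$$

Let $R$ be one of the $R_j$. Consider a chain started at $x\ne0$, and let $\hat r$ be the largest distance of its fissions from the origin. Call it *good* if at least $m$ of its own thin cells lie in the region
$$|x|+2R\le|y|\le\hat r-\varepsilon^\kappa R/2 .$$
We claim that for large $L$

$$\mathbf P_x(\text{good})\ge cR^{-2},\tag{30}$$

with $c$ independent of $x$, $J$ and $\kappa$.

Let $S$ count the thin cells whose centres are within distance $R$ of $x+4Rx/|x|$. Write $\mathcal N=\mathcal N(R)$. Theorem 2 gives $\mathbf E_xS\asymp R^{-2}\mathcal N$, and (25) gives $\mathbf P_x(S>0)\le CR^{-2}$.

For the second moment, fix one cell. At most $C(1+\rho/l)^3=o(\mathcal N)$ cells lie within distance $\max(2A\rho,l)$ of it, and for these pairs we use (8). For the other pairs we use (9). Any $k$ of the other cells satisfy
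$$\sum\frac{g(\rho)}{g(r)}\le C\,\frac{g(\rho)}l\,k^{1-\gamma/3},$$
where $r$ is the distance to the fixed cell. With $k\le C(R/l)^3$ the right side is at most $C\mathcal N$. So $\mathbf E_xS^2\le CR^{-2}\mathcal N^2$. The inequality
$$\mathbf E_xS\le c_1\mathcal N\,\mathbf P_x(S>0)+(\mathbf E_xS^2)^{1/2}\,\mathbf P_x(S\ge c_1\mathcal N)^{1/2}$$
then gives $\mathbf P_x(S\ge c_1\mathcal N)\ge cR^{-2}$ for a small constant $c_1$.

Let $S_2$ count the ordered pairs of these thin cells, diagonal included, whose centres have distances from the origin differing by at most $\varepsilon^\kappa R$. The same computation applies with $k\le C\varepsilon^\kappa(R/l)^3$, and gives $\mathbf E_xS_2=o(R^{-2}\mathcal N^2)$.

So with probability at least $cR^{-2}$, both $S\ge c_1\mathcal N$ and $\sqrt{S_2}\le c_1\mathcal N/2$. At most $\sqrt{S_2}$ of the counted centres lie within radial distance $\varepsilon^\kappa R$ of the outermost one. The remaining cells lie in the required region, and there are more than $m$ of them. This proves (30).

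**Step 5. From positive probability to probability one.** A thin cell of one sub-chain can be filled by another sub-chain. We therefore use the last sub-chains that move outwards as the chain dies.

Put $r_0=\lfloor L/2\rfloor$ and $\mathbf P'=\mathbf P(\,\cdot\mid Y_{r_0}>R_1^2)$. By (25) and (27), the conditioning event has probability $\asymp L^{-2}$, and it contains $\{\mathcal R\ge L\}$ up to a negligible event. It therefore suffices to show that $\mathbf P'(Q_\alpha<m)\to0$.

Let $r_j$ be the first integer $r\ge r_0$ with $Y_r\le R_j^2$. These are stopping times for $(\mathcal F_r)$, and they are nondecreasing in $j$. Each member of $\Lambda_r$ independently belongs to $\Lambda_{r+1}$, or has a descendant there, with probability at least a constant $2c_0>0$. Given $\mathcal F_r$ with $Y_r\ge L$, we thus have $Y_{r+1}\ge c_0Y_r$ except with probability $e^{-cL}$. A union bound over $r\le L^2$ shows that the event
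$$E_j=\{Y_{r_j}\ge c_0R_j^2,\ \ \Lambda_{r_j}\subset\{|y|\le r_j+\ln^2L\}\}\in\mathcal F_{r_j}$$
has $\mathbf P'$-probability $1-o(1)$.

Put $s_j=\varepsilon^{-\kappa}R_j$. Let $E_j'$ be the event that all sub-chains from $\Lambda_{r_j}$ have range less than $s_j$. By (25), $\mathbf P'(E_j')\ge1-C\varepsilon^{2\kappa}$.

Let $A_j$ be the event that one sub-chain from $\Lambda_{r_j}$ is good at scale $R_j$, while all the others have range less than $R_j$. Different choices of the good sub-chain give disjoint events. So on $E_j$,
$$\mathbf P'(A_j\mid\mathcal F_{r_j})\ge cY_{r_j}R_j^{-2}\,(1-CR_j^{-2})^{Y_{r_j}}\ge c_2,$$
with $c_2>0$ independent of $J$. On $A_j\cap E_j$, no other fission reaches the $m$ thin cells of the good sub-chain. These cells are therefore thin for the whole chain.

It remains to detect this success by time $r_{j+1}$. Let $A_j'\in\mathcal F_{r_{j+1}}$ be the event that at least $m$ cells inside the ball of radius $r_{j+1}-s_{j+1}$ are thin when only the fissions revealed by $\mathcal F_{r_{j+1}}$ are counted. On $E_{j+1}'$ the counts in this ball are final, so $A_j'$ implies $Q_\alpha\ge m$.

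On $E_{j+1}\cap E_{j+1}'$ the whole chain stays within radius $r_{j+1}+2s_{j+1}$. Since $s_{j+1}=o(\varepsilon^\kappa R_j)$, the definition of a good sub-chain gives, for large $L$,
$$A_j\cap E_j\cap E_{j+1}\cap E_{j+1}'\subset A_j'.$$

Let $b_j$ be the $\mathbf P'$-probability that $A_1',\dots,A_j'$ all fail, with $b_0=1$. Conditioning on $\mathcal F_{r_j}$ gives $b_j\le(1-c_2)b_{j-1}+o(1)$. Hence
$$\limsup\mathbf P'(Q_\alpha<m)\le(1-c_2)^J.$$
Since $J$ is arbitrary, this and Step 3 give $Q_\alpha=\varepsilon^{-f(\alpha)+o(1)}$ for $3<\alpha<\alpha_+$.

**Step 6. The spectrum.** By (28) and the continuity of $f$, the number of occupied cells with $p_B\le\varepsilon^\alpha$ is also $\varepsilon^{-f(\alpha)+o(1)}$. Since $f$ is strictly decreasing, (b) follows.

The statement on the minimum in (a) follows from (b) and Step 3. The statement on the maximum follows from (26), (28) and the bound on the number of occupied cells.

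For (c), divide the range of $\ln p_B/\ln\varepsilon$ into finitely many short intervals. Then (a), (b) and the bound on the number of occupied cells give
$$\tau(q)=\min_{3\le\alpha\le\alpha_+}\big(q\alpha-f(\alpha)\big).$$
Since $\gamma>1/4$, the function $f$ is convex. The minimum is therefore attained at an endpoint, which gives (5). ∎

## 3. Conclusion

The carrier, information and correlation dimensions of a large critical fission chain all equal 3. For the information dimension this follows because the entropy lies between $-\ln\max p_B$ and the logarithm of the number of occupied cells. The multifractality of the chain lies entirely in its sparsely occupied cells. It appears below the first-order transition point
$$q_c=-\frac{3-f(\alpha_+)}{\alpha_+-3}.$$
With $\theta_c=(3-\gamma)/(4-\gamma)\approx0.709$, formulas (4) and (5) give the following values.

| Cell size | $D_{-\infty}=\alpha_+$ | $f(\alpha_+)$ | $q_c$ |
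|---|---|---|---|
| $\theta=0$ | $4$ | $(9-\sqrt{17})/2\approx2.438$ | $-0.562$ |
| $\theta=1/2$ | $8$ | $1.438$ | $-0.312$ |
| $\theta\ge\theta_c$ | $22-2\sqrt{17}\approx13.754$ | $0$ | $-0.279$ |

The two branches of $f$ have a simple interpretation. The branch $3\le\alpha\le4$ describes cells near the boundary of the chain, and $f(4)$ agrees with the boundary dimension found in [10]. The branch $\alpha>4$ describes cells that the chain enters only to a depth $\rho\ll l$. It is a property of counting on a fixed grid, and it controls (1) for all $q<q_c$ when $\theta>0$.

For $\theta>0$, the Legendre transform of (5) is the chord joining the endpoints of the graph of $f$. It overestimates the number of cells at every interior value of $\alpha$. For no $\theta$ does the spectrum have the parabolic maximum from which a log-normal law was inferred in [4].

The results are asymptotic. They concern the time-integrated fission density of one chain in an exactly critical, infinite, homogeneous medium without feedback. Leakage, heterogeneity and the overlap of chains from a neutron source have not been treated. Within the model, the nuclear data and the delayed neutrons affect the constants in the estimates and leave every exponent unchanged.
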